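\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\title{Instantaneous everywhere-blowup via a change of measure}
\author{Claude}
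\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $u$ be the minimal solution of
\[
	\partial_t u = \tfrac12\partial_x^2u + b(u) + \sigma(u)\dot W
	\qquad\text{on $(0,\infty)\times\R$},
\]
with bounded initial data and space-time white noise $\dot W$. Here $\sigma$ is Lipschitz
and lies between two positive constants, and $b$ is positive, nondecreasing and locally Lipschitz.
Foondun, Khoshnevisan and Nualart showed that if $\int_1^\infty\d z/b(z)<\infty$, then
almost surely $u(t,x)=\infty$ for all $t>0$ and $x\in\R$. We give a short proof of
their theorem. A large shift of the noise on one rectangle forces blowup with high probability.
By Bessel's inequality, the effect of that shift on the probability of any given event vanishes as the
rectangle moves to infinity. Neither Malliavin calculus nor ergodic theory is needed.
\end{abstract}

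\section{Introduction}

The subject of this note is the stochastic reaction-diffusion equation
\begin{equation}\label{SHE}\left[\begin{aligned}
	&\partial_t u(t,x) = \tfrac12\partial_x^2u(t,x) + b(u(t,x)) + \sigma(u(t,x))\dot W(t,x)
		&&\text{on $(0,\infty)\times\R$},\\
	&u(0,x)=u_0(x) &&\text{on $\R$},
\end{aligned}\right.\end{equation}
where $\dot W$ is space-time white noise and $u_0$ is non-random, measurable and bounded.
The coefficients are subject to two standing hypotheses.

\begin{assumption}\label{as:sigma}
	The function $\sigma$ is Lipschitz on $\R$, and $c_1\le\sigma\le c_2$ for constants
	$0<c_1\le c_2<\infty$.
\end{assumption}

\begin{assumption}\label{as:b}
	The function $b:\R\to(0,\infty)$ is nondecreasing and locally Lipschitz.
\end{assumption}

Let $p_t(x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. For a measurable $f$ that is bounded or
nonnegative, and a bounded predictable random field $Z$, put
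\[
	(\G f)(t,x)=\int_{(0,t)\times\R}p_{t-s}(y-x)f(s,y)\,\d s\,\d y,\qquad
	I_Z(t,x)=\int_{(0,t)\times\R}p_{t-s}(y-x)Z(s,y)\,W(\d s\,\d y).
\]
A random field solution of \eqref{SHE} is a predictable $u$ such that, for each $t>0$ and $x\in\R$,
\begin{equation}\label{mild}
	u(t,x)=(p_t*u_0)(x)+(\G b(u))(t,x)+I_{\sigma(u)}(t,x)\qquad\text{a.s.}
\end{equation}
Globally Lipschitz drifts are covered by the theory of Walsh \cite{Walsh} and Dalang \cite{Dalang}.
Under Assumption \ref{as:b} one approximates $b$ from below by such drifts. The corresponding
solutions increase to a limit, called the \emph{minimal solution}; see \S\ref{sec:min}.

For deterministic equations, instantaneous blowup is typically caused by a singularity in the
coefficients or the data, as in Baras and Goldstein \cite{BG} and Cabr\'e and Martel \cite{CM}.
In \eqref{SHE} it is caused by the noise. The following terminology comes from \cite{FKN}.

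\begin{definition}
	A random field $u$ \emph{blows up everywhere and instantaneously} if, outside a single
	null set, $u(t,x)=\infty$ for all $(t,x)\in(0,\infty)\times\R$.
\end{definition}

The relevant growth hypothesis is the one that characterizes explosion for the ODE $z'=b(z)$.

\begin{condition}[Osgood]\label{Osgood}
	$\displaystyle\int_1^\infty\frac{\d z}{b(z)}<\infty$.
\end{condition}

For additive noise on an interval, Fern\'andez Bonder and Groisman \cite{FBG} derived
finite-time blowup from this condition. Foondun and Nualart \cite{FN} proved the converse,
and showed that on $\R$ the condition rules out global solutions. Our purpose is to give a short
proof of the following much stronger result.

\begin{theorem}[Foondun, Khoshnevisan and Nualart \cite{FKN}]\label{th:main}
	Under Assumptions \ref{as:sigma} and \ref{as:b} and Condition \ref{Osgood},
	the minimal solution of \eqref{SHE} blows up everywhere and instantaneously.
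\end{theorem}

The proof in \cite{FKN} locates a rectangle on which the stochastic convolution is uniformly large.
It plays a lower tail bound against an exponential modulus of continuity to see that a given rectangle
has this property with positive probability. It then reaches probability one by spatial
ergodicity, which is obtained from the Malliavin calculus and the Poincar\'e inequalities of
Chen, Khoshnevisan, Nualart and Pu \cite{CKNP}.

Joseph and Ovhal \cite{JO} have since found a different route. They compare the equation on $\R$
with a Dirichlet problem, by way of lattice approximations, and estimate passage times between
dyadic levels. For $u_0\equiv1$ this gives instantaneous explosion for a class of possibly unbounded
$\sigma$ with $\sigma(0)=0$, and everywhere-blowup for $\sigma(u)=u$ and certain drifts.
See also Salins and Zhang \cite{SZ} for explosion with positive probability when $\sigma$ grows
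polynomially. The present note says nothing about unbounded or degenerate $\sigma$.

Our strategy is to create a favourable rectangle rather than to look for one. Let $A$ be the
event that $b(u)$ is integrable over every rectangle $R_j=(0,T]\times[j,j+1]$, $j\in\Z$, and
let $\P_j$ be the measure under which the noise has mean $K$ on $R_j$. Under $\P_j$ the drift on
$R_j$ is at least $b+c_1K$, and the bound on the remaining noise term does not depend on $K$.
The ODE $z'=b(z)+c_1K$ explodes as quickly as we like when $K$ is large. So for large $K$,
$\P_j(A)$ is small uniformly in $j$. But the densities of the $\P_j$ are i.i.d., which forces
$\P_j(A)\to\P(A)$. Hence $\P(A)=0$, and the heat kernel spreads the singularity to all later times.
Beyond the construction of $u$, the tools are Girsanov's theorem, the Burkholder--Davis--Gundy
(BDG) inequality and Kolmogorov's continuity theorem.

Two ideas are borrowed from \cite{FKN}, although none of the results of that paper is used.
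One is to compare a spatial minimum of $u$ with an ODE. The other is to spread blowup
by means of the heat kernel, with Fatou's lemma controlling the noise terms.
Steering an SPDE by Girsanov's theorem is standard in support theorems, for instance in
\cite{AJM,KKMS}. Lemma \ref{lem:far} is a form of the mixing property of white noise, and its proof is
the second-moment computation used in statistics to show that a signal at an unknown
location cannot be detected \cite{IS}. What we contribute is the observation that these
two devices can replace the tail estimates and the ergodic theory of \cite{FKN}.

The two probabilistic lemmas are in \S\ref{sec:prob}, and the ODE comparison is in \S\ref{sec:ode}.
In \S\ref{sec:proof} we recall the minimal solution and prove Theorem \ref{th:main}.
Throughout, $b(\infty)=\sup b$, and $\|\cdot\|$ is the norm of $L^2(\R_+\times\R)$.

\section{Stochastic convolutions under a change of measure}\label{sec:prob}

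\subsection{Distant shifts of the noise}

Given $T>0$ and $K\ge0$, define for every $j\in\Z$
\[
	R_j=(0,T]\times[j,j+1],\qquad h_j=K\one_{R_j},\qquad
	D_j=\exp\left(KW(R_j)-\tfrac12K^2T\right),\qquad \d\P_j=D_j\,\d\P.
\]
Each $\P_j$ is a probability measure equivalent to $\P$, so ``almost surely'' is unambiguous.
We write $\E_j$ for its expectation. If $K=0$ then $\P_j=\P$.

\begin{lemma}\label{lem:far}
	For fixed $T$ and $K$, and for every event $A$, we have $\lim_{j\to\infty}\P_j(A)=\P(A)$.
\end{lemma}

\begin{proof}
	The $D_j$ are independent, with mean $1$ and variance $\e^{K^2T}-1$. Thus the variables $D_j-1$
	are orthogonal in $L^2(\P)$ and have a common norm. Bessel's inequality gives
	\[
		\sum_{j\in\Z}|\P_j(A)-\P(A)|^2=\sum_{j\in\Z}\left|\E[(D_j-1)\one_A]\right|^2
		\le\e^{K^2T}-1<\infty.\qedhere
	\]
\end{proof}

\subsection{A local bound for stochastic convolutions}

The next lemma is the classical continuity estimate for $I_Z$ (see \cite{Walsh,Kh}), read under $\P_j$.
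Its proof uses the following textbook facts.

\begin{itemize}
\item \emph{Girsanov} \cite[Ch.~VIII, \S1]{RY}. Let $M,N$ be continuous martingales that start
	at $0$, with $\langle N\rangle_\infty$ bounded. Under the measure with density
	$\exp(N_\infty-\frac12\langle N\rangle_\infty)$, the process $M-\langle M,N\rangle$ is a continuous
	local martingale with quadratic variation $\langle M\rangle$.
\item \emph{BDG} \cite[Ch.~IV, \S4]{RY}. A continuous local martingale $M$ that starts at $0$ satisfies
	$\E\sup_r|M_r|^{12}\le C\,\E\langle M\rangle_\infty^6$, where $C$ is universal.
\item \emph{Kolmogorov} \cite[Ch.~I, \S2]{RY}, \cite[App.~C]{Kh}. Suppose that
	$\E|X(a)-X(a')|^{12}\le B|a-a'|^3$ for all $a,a'$ in a compact rectangle of $\R^2$.
	Then $X$ has a continuous version, for which $\E\sup_{a,a'}|X(a)-X(a')|$ is bounded in terms of
	$B$ and the side lengths alone.
\end{itemize}

\begin{lemma}\label{lem:sup}
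	If $Z$ is predictable and $|Z|\le c_2$, then $I_Z$ has a continuous version, and
	\[
		\E_j\sup_{R_j}\left|I_Z-\G(Zh_j)\right|\le C_T,
	\]
	where $C_T<\infty$ depends on $T$ and $c_2$, but not on $Z$, $K$ or $j$.
\end{lemma}

\begin{proof}
	Let $q_{t,x}(s,y)=p_{t-s}(y-x)\one_{(0,t)}(s)$. By the semigroup property,
	\begin{align*}
		\|q_{t,x}-q_{t,x'}\|^2&\le2\int_0^\infty[p_{2s}(0)-p_{2s}(x-x')]\,\d s=|x-x'|,\\
		\|q_{t+\varepsilon,x}-q_{t,x}\|^2&\le\int_0^\varepsilon p_{2s}(0)\,\d s
			+\int_0^\infty[p_{2s}(0)-2p_{2s+\varepsilon}(0)+p_{2s+2\varepsilon}(0)]\,\d s
			=\sqrt{2\varepsilon/\pi}.
	\end{align*}
	Put $J=I_Z-\G(Zh_j)$. Take two points $(t,x),(t',x')$ of $[0,T]\times[j,j+1]$, let
	$\phi=q_{t,x}-q_{t',x'}$, and consider the martingales
	\[
		M_r=\int_{(0,r)\times\R}\phi Z\,\d W,\qquad N_r=\int_{(0,r)\times\R}h_j\,\d W.
	\]
	Then $D_j=\exp(N_\infty-\frac12\langle N\rangle_\infty)$,
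	$\langle M\rangle_\infty\le c_2^2\|\phi\|^2$, and
	$J(t,x)-J(t',x')=M_\infty-\langle M,N\rangle_\infty$. Girsanov's theorem and the BDG inequality yield
	\[
		\E_j|J(t,x)-J(t',x')|^{12}\le Cc_2^{12}\|\phi\|^{12}
		\le Cc_2^{12}\left(|t-t'|^{1/4}+|x-x'|^{1/2}\right)^{12}\le B\,|(t,x)-(t',x')|^3,
	\]
	where $B$ depends only on $c_2$. Kolmogorov's theorem, in the case $K=0$, provides the continuous
	version of $I_Z$. Then $J$ is continuous for every $K$, because $Zh_j$ is bounded.
	Since $J(0,\cdot)=0$, Kolmogorov's theorem under $\P_j$ gives the stated bound.
\end{proof}

\section{Blowup via an integral inequality}\label{sec:ode}

This section is deterministic, and contains our only use of the Osgood condition.

\begin{proposition}\label{pr:ode}
	Assume Condition \ref{Osgood}. For all $T,L>0$ there exists $\kappa>0$ with the following property.
	If $j\in\Z$, and $v:(0,\infty)\times\R\to(-\infty,\infty]$ is lower semicontinuous and satisfies
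	\begin{equation}\label{super}
		v\ge-L+\G\left(b(v)+\kappa\one_{R_j}\right)\qquad\text{on $R_j$},
	\end{equation}
	then $\int_{R_j}b(v)=\infty$.
\end{proposition}

\begin{proof}
	Let $\ell=\int_0^{1/2}p_T(y)\,\d y$. If $x\in[j,j+1]$, then this interval contains $[x-\frac12,x]$ or
	$[x,x+\frac12]$. Therefore
	\begin{equation}\label{ell}
		\int_j^{j+1}p_r(y-x)\,\d y\ge\ell\qquad\text{for all $(r,x)\in R_j$}.
	\end{equation}
	Since $1/b$ is integrable on $(-L,\infty)$, dominated convergence allows us to choose $\kappa>0$ with
	\[
		\int_{-L}^\infty\frac{\d z}{b(z)+\kappa}<\ell T.
	\]
	Suppose that \eqref{super} holds and $\int_{R_j}b(v)<\infty$. For $0<t\le T$ define
	\[
		f(t)=\min_{x\in[j,j+1]}v(t,x),\qquad g(t)=-L+\ell\int_0^t[b(f(s))+\kappa]\,\d s.
	\]
	The function $f$ is lower semicontinuous, hence measurable, and
	$\int_0^Tb(f(s))\,\d s\le\int_{R_j}b(v)<\infty$. So $g$ is finite and absolutely continuous on $[0,T]$,
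	with $g(0)=-L$. Because $b$ is positive and nondecreasing, \eqref{super} and \eqref{ell} give
	$f\ge g$, and hence $g'\ge\ell\,[b(g)+\kappa]$ a.e. We arrive at the contradiction
	\[
		\ell T\le\int_0^T\frac{g'(t)\,\d t}{b(g(t))+\kappa}
		=\int_{-L}^{g(T)}\frac{\d z}{b(z)+\kappa}<\ell T.\qedhere
	\]
\end{proof}

\section{The minimal solution, and proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The minimal solution}\label{sec:min}

We recall the construction of \cite{FKN}. Let $b_n$ be positive, nondecreasing, bounded Lipschitz
functions that increase pointwise to $b$.\footnote{The choice in \cite{FKN} is $b_n=b\wedge n$.
If $b$ fails to be Lipschitz near $-\infty$, one can take
$b_n(z)=n\wedge\inf_w\{b(w)+n|z-w|\}$ instead. The Lipschitz property serves only to produce
the $u_n$. Our proof applies to every choice of $b_n$ and to every increasing sequence of
continuous solutions of \eqref{un}.}
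With $b_n$ in place of $b$, equation \eqref{SHE} has a unique solution $u_n$, which is continuous
on $(0,\infty)\times\R$ \cite{Walsh,Dalang}. Thus, almost surely,
\begin{equation}\label{un}
	u_n=p_t*u_0+\G b_n(u_n)+I_{\sigma(u_n)}\qquad\text{at every point of $(0,\infty)\times\R$}.
\end{equation}
According to the comparison theorem \cite{Mueller,GM}, ordered Lipschitz drifts have
ordered solutions, so $u_n\le u_{n+1}$ a.s. The minimal solution is $u=\lim_nu_n$.
It is lower semicontinuous, with values in $(-\infty,\infty]$.

Note that $b_n(u_n)\uparrow b(u)$. Indeed, this sequence is nondecreasing and bounded by $b(u)$,
and its limit is at least $\lim_nb_n(u_m)=b(u_m)$ for every $m$.

The next lemma carries all the information about $u$ that we need.

\begin{lemma}\label{lem:lower}
	For all $T>0$, $K\ge0$ and $j\in\Z$ there is a random variable $S\ge0$ such that
	$\E_jS\le C_T':=C_T+\sup|u_0|$ and, almost surely,
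	\[
		u\ge-S+\G\left(b(u)+c_1K\one_{R_j}\right)\qquad\text{on $R_j$}.
	\]
\end{lemma}

\begin{proof}
	Define
	\[
		S_n=\sup|u_0|+\sup_{R_j}\left|I_{\sigma(u_n)}-\G(\sigma(u_n)h_j)\right|,
		\qquad S=\liminf_{n\to\infty}S_n.
	\]
	By Lemma \ref{lem:sup} and Fatou's lemma, $\E_jS\le C_T'$.
	Add and subtract $\G(\sigma(u_n)h_j)$ in \eqref{un}. Since $u\ge u_n$ and $\sigma\ge c_1$, we get
	\[
		u+S_n\ge\G\left(b_n(u_n)+c_1h_j\right)\qquad\text{on $R_j$}.
	\]
	Take the lower limit as $n\to\infty$, using monotone convergence on the right.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Fix $T>0$ and consider the event
\[
	A=\left\{\int_{R_j}b(u)<\infty\ \text{ for all $j\in\Z$}\right\}.
\]
Given $L>0$, take $\kappa$ from Proposition \ref{pr:ode} and set $K=\kappa/c_1$.
For a given $j$, let $S$ be as in Lemma \ref{lem:lower}. Almost surely on $\{S\le L\}$, the function
$u$ satisfies \eqref{super}, and therefore $A$ fails. By Markov's inequality,
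\[
	\P_j(A)\le\P_j\{S>L\}\le C_T'/L\qquad\text{for every $j\in\Z$}.
\]
Let $j\to\infty$. Lemma \ref{lem:far} gives $\P(A)\le C_T'/L$. As $L$ is arbitrary, $\P(A)=0$.

Hence, almost surely, $\int_{R_j}b(u)=\infty$ for some $j$. Whenever $t>T$ and $x\in\R$,
the kernel $(s,y)\mapsto p_{t-s}(y-x)$ is bounded away from zero on $R_j$. So
$\G b(u)=\infty$ everywhere on $(T,\infty)\times\R$. Letting $T\downarrow0$ along a sequence, we find that
almost surely
\[
	\G b(u)=\infty\qquad\text{everywhere on $(0,\infty)\times\R$}.
\]
Finally, apply Lemma \ref{lem:lower} with $K=0$ to each of the countably many rectangles
$(0,m]\times[i,i+1]$, where $m\in\mathbb N$ and $i\in\Z$. It shows that, outside one null set,
$u=\infty$ at every point where $\G b(u)=\infty$. \qed

\begin{remark}
	The same argument shows, without any comparison theorem, that under Condition \ref{Osgood} equation
	\eqref{SHE} has no real-valued random field solution. Here $\sigma$ may be any measurable function
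	with values in $[c_1,c_2]$. Indeed, suppose that $v$ is such a solution, and let
	$w=p_t*u_0+\G b(v)+I_{\sigma(v)}$, with the continuous version of $I_{\sigma(v)}$.
	By Fatou's lemma $w$ is lower semicontinuous. By \eqref{mild} and Fubini's theorem, almost surely
	$w=v$ a.e., and so $\G b(v)=\G b(w)$ everywhere. Lemma \ref{lem:sup} with $Z=\sigma(v)$ now gives
	Lemma \ref{lem:lower} for $w$, with no passage to the limit. The proof above then yields
	$w\equiv\infty$ a.s., although $w(1,0)=v(1,0)<\infty$ a.s.
\end{remark}

\end{document}
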